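# A short proof of the Kane–Tao bound on partitioning clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kane and Tao proved that a finite family $X$ of sets contains at most $|X|^{3/p}$ triples $(A_1,A_2,A)$ with $A=A_1\uplus A_2$, where $p=\log_3(27/4)$, and that this exponent is sharp. We give a self-contained proof of about one page. The inequality at its core follows from one first derivative, the AM–GM inequality, and the concavity of a power function. No numerical computation or classification of critical points is needed. The same argument proves Ivanisvili's extension to any number of parts.

## 1. Introduction

Write $\uplus$ for disjoint union, and put $p=\log_3(27/4)=1.738\ldots$, so that $3^{p-1}=9/4$.

**Theorem 1** (Kane and Tao [2]). *For every finite family $X$ of sets,*
$$
\bigl|\{(A_1,A_2,A)\in X^3: A=A_1\uplus A_2\}\bigr|\le |X|^{3/p}.
$$
*The statement becomes false if $p$ is replaced by any larger number.*

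### Previous proofs

I know of two proofs in the literature. Both reduce the theorem by a routine induction to an inequality in three real variables, Lemma 2 below. All the difficulty lies in that inequality.

Kane and Tao [2] first treat the boundary of the cube $[0,1]^3$, using local expansions and Cauchy–Schwarz. They then change variables and show that two coordinates agree at every interior critical point. This leads to a transcendental equation with two roots. They compute the nontrivial root numerically and check the inequality there numerically. They also sketch an extension to $k$ variables, based on counting critical points and computing second derivatives.

Ivanisvili [1] proves the $k$-variable inequality without numerics. He handles the boundary by induction on $k$, passes to dual variables through a variational formula for the logarithm, and minimizes over the original variables. He then shows that the coordinates of a critical point of the dual problem take at most two values, and eliminates one of them. He finishes with two monotonicity arguments, one for the multiplicity of a value and one for a ratio of logarithms.

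### What is new

The contribution of this note is the proof of Lemma 2. The lemma bounds a sum $S=u+v+w$ depending on $a,b,c\in[0,1]$. At any maximum, in the interior or on the boundary, we have
$$
(u,v,w)=(aS,bS,cS).
$$
It is therefore enough to estimate the largest of the three terms, which takes one line. We never need to locate the maximum or show that two of its coordinates agree. This removes the boundary estimates, changes of variables, classification of critical points and numerics of [2], and the duality, elimination and monotonicity arguments of [1].

The reduction to Lemma 2 and the example showing sharpness are due to Kane and Tao. I include both, running the induction directly on set families. The relation $a+b+c=1$ and the one-variable inequality (2) below also occur, in different coordinates, within the argument of [1]. In our coordinates, (2) just says that a concave function lies above its chord.

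Section 2 is the complete proof of Theorem 1. Section 3 shows that the same proof gives the convolution inequalities of [1] and [2].

## 2. Proof of Theorem 1

**Lemma 2.** *For all $a,b,c\in[0,1]$, the numbers*
$$
u=\bigl(a(1-b)(1-c)\bigr)^{1/p},\quad
v=\bigl((1-a)b(1-c)\bigr)^{1/p},\quad
w=\bigl((1-a)(1-b)c\bigr)^{1/p}
$$
*satisfy $u+v+w\le1$.*

*Proof.* Choose $(a,b,c)\in[0,1]^3$ maximizing the continuous function $S=u+v+w$. At this point $S>0$ and
$$
(1-a)\,u=a\,(v+w). \tag{1}
$$
Indeed, both sides vanish if $a\in\{0,1\}$, and otherwise $0=p\,\frac{\partial S}{\partial a}=\frac ua-\frac{v+w}{1-a}$.

Equation (1) says that $u=aS$. Likewise $v=bS$ and $w=cS$. Adding these gives $a+b+c=1$, so by symmetry we may assume $a\ge 1/3$. Then
$$
\frac{1+a}{2}\le a^{(p-1)/2}, \tag{2}
$$
because the left side is affine, the right side is concave, and they agree at $a=1/3$ and at $a=1$. Since $(1-b)+(1-c)=1+a$, AM–GM and (2) give
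$$
(aS)^p=u^p=a(1-b)(1-c)\le a\Bigl(\frac{1+a}{2}\Bigr)^2\le a^p .
$$
Hence $S\le1$. ∎

**Lemma 3.** *Let $\mathcal A,\mathcal B,\mathcal C$ be finite families of subsets of a set $\Omega$, which may be infinite. The number $T$ of triples $(A,B,C)\in\mathcal A\times\mathcal B\times\mathcal C$ with $\Omega=A\uplus B\uplus C$ is at most $M=(|\mathcal A||\mathcal B||\mathcal C|)^{1/p}$.*

*Proof.* We use induction on $T$, the case $T\le1$ being trivial. If $T\ge2$, choose a point $x\in\Omega$ that two of the triples place in different positions. Sort the triples into three classes, according to whether $x\in A$, $x\in B$ or $x\in C$. Each class has fewer than $T$ members.

Let $a,b,c$ be the proportions of the sets in $\mathcal A,\mathcal B,\mathcal C$ that contain $x$, and define $u,v,w$ as in Lemma 2. The first class consists exactly of the partitions of $\Omega$ drawn from the families
$$
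\{A\in\mathcal A:x\in A\},\qquad \{B\in\mathcal B:x\notin B\},\qquad \{C\in\mathcal C:x\notin C\}.
$$
These have sizes $a|\mathcal A|$, $(1-b)|\mathcal B|$ and $(1-c)|\mathcal C|$. By induction, the first class has at most $uM$ members. Likewise the other two have at most $vM$ and $wM$ members. Lemma 2 now gives $T\le(u+v+w)M\le M$. ∎

*Proof of Theorem 1.* Let $\Omega$ be the union of the sets in $X$. For $A_1,A_2,A\in X$, we have $A=A_1\uplus A_2$ if and only if $\Omega=A_1\uplus A_2\uplus(\Omega\setminus A)$. So the upper bound is Lemma 3 with $\mathcal A=\mathcal B=X$ and $\mathcal C=\{\Omega\setminus A:A\in X\}$.

For sharpness, let $X$ consist of the subsets of $\{1,\dots,3m\}$ of size $m$ or $2m$. Since $\binom{3m}{m}2^{2m}\le(1+2)^{3m}$, we have $|X|\le2(27/4)^m=2\cdot3^{pm}$. The number of triples is $(3m)!/(m!)^3$. This is the largest of the trinomial coefficients of order $3m$, which number at most $(3m+1)^2$ and sum to $3^{3m}$. So if the bound holds with some $q>0$ in place of $p$, then
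$$
\frac{3^{3m}}{(3m+1)^2}\le\bigl(2\cdot3^{pm}\bigr)^{3/q}\qquad\text{for all }m\ge1.
$$
Taking $3m$-th roots and letting $m\to\infty$ gives $3\le3^{p/q}$, that is, $q\le p$. ∎

## 3. Weights and more parts

This section is not needed for Theorem 1. It shows that the shorter proof loses none of the generality of the earlier ones.

For functions $f_1,\dots,f_k:\{0,1\}^n\to\mathbb R$, write
$$
f_1*\dots*f_k(1^n)=\sum_{x_1+\dots+x_k=(1,\dots,1)}f_1(x_1)\cdots f_k(x_k),
$$
where the $x_i$ range over $\{0,1\}^n$ and are added in $\mathbb Z^n$. Let $\|f\|_r=(\sum_x|f(x)|^r)^{1/r}$.

**Theorem 4** (Kane and Tao [2] for $k=3$; Ivanisvili [1] in general). *Let $k\ge2$ and $r=\log_k\bigl(k^k/(k-1)^{k-1}\bigr)$. For all $n\ge0$ and all $f_1,\dots,f_k:\{0,1\}^n\to\mathbb R$,*
$$
f_1*\dots*f_k(1^n)\le\|f_1\|_r\cdots\|f_k\|_r .
$$

*Proof.* For $(a_1,\dots,a_k)\in[0,1]^k$, put
$$
u_i=\Bigl(a_i\prod_{j\ne i}(1-a_j)\Bigr)^{1/r},\qquad S=u_1+\dots+u_k.
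$$
We first show that $S\le1$. At a maximum of $S$ we have $S>0$ and $(1-a_i)u_i=a_i(S-u_i)$ for every $i$. As before, both sides vanish if $a_i\in\{0,1\}$, and otherwise this is the equation $\partial S/\partial a_i=0$. Thus $u_i=a_iS$ and $\sum_i a_i=1$, so we may assume $a_1\ge1/k$.

The exponent $\theta=\frac{r-1}{k-1}=\log_k\frac{k}{k-1}$ lies in $(0,1]$. Hence $t^\theta$ is concave, and it agrees with the affine function $\frac{k-2+t}{k-1}$ at $t=1/k$ and at $t=1$. By AM–GM and this concavity,
$$
(a_1S)^r=a_1\prod_{j=2}^k(1-a_j)\le a_1\Bigl(\frac{k-2+a_1}{k-1}\Bigr)^{k-1}\le a_1^{1+(k-1)\theta}=a_1^r .
$$
So $S\le1$ on all of $[0,1]^k$.

Now use induction on $n$, the case $n=0$ being trivial. We may assume that no $f_i$ is identically zero, and scale so that $\|f_i\|_r=1$ for all $i$. Define $g_i(x)=f_i(x,0)$ and $h_i(x)=f_i(x,1)$ on $\{0,1\}^{n-1}$. Put $a_i=\|h_i\|_r^r$, so that $\|g_i\|_r^r=1-a_i$. In each term of the convolution, exactly one $x_i$ has last coordinate $1$. Therefore, by the induction hypothesis,
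$$
f_1*\dots*f_k(1^n)=\sum_{i=1}^k g_1*\dots*g_{i-1}*h_i*g_{i+1}*\dots*g_k(1^{n-1})\le\sum_{i=1}^k u_i\le1.
$$
∎
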